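\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newenvironment{pf}{\noindent{\bf Proof\ \ }}{\hfill\rule{6.5pt}{6.5pt}\medskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Weyl approach to the classification of unitary $R$-matrices with two eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unitary solutions of the Yang--Baxter equation with two eigenvalues were classified by Lechner, up to equivalence of their braid group representations, with the exception of one family. It consists of the Hecke symmetries with $q=e^{\ii\pi/6}$ whose two eigenspaces have equal dimension, and his classification allows it in any even dimension $n>2$. We prove that it occurs if and only if $n$ is divisible by four. This completes the classification. The obstruction does not use unitarity. It is obtained by decomposing the tensor powers of the underlying space with the help of Young projectors and of a solution of the reflection equation on a closed chain.
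\end{abstract}

\section{Unitary Hecke symmetries}

A unitary solution of the Yang--Baxter equation represents all braid groups by repeated application of one gate to neighbouring tensor factors. Such solutions are studied in quantum computation, where they serve as local models of anyon braiding \cite{RW}, and in the theory of subfactors \cite{CL}. Their general classification is open \cite{GR}. The first nontrivial case is that of two eigenvalues, where there are two questions to answer:\par
{\bf i)} which eigenvalues and which normalized characters of the braid groups occur;\par
{\bf ii)} in which dimensions each of these characters occurs.

The answer to the first question is known. Here we finish the answer to the second. We fix the notation before describing the earlier work.

Let $V$ be a complex vector space of finite dimension $n>0$. An operator $R\in\End(V^{\otimes2})$ is a {\it Hecke symmetry} if
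\begin{equation}
R_1R_2R_1=R_2R_1R_2,\qquad (R-q)(R+q^{-1})=0,
\end{equation}
where $R_i$ acts in the factors $i$ and $i+1$ of a tensor power of $V$. Put
$$
\lambda=q-q^{-1},\qquad r_q=(q^r-q^{-r})/\lambda .
$$
The operators $R_1,\dots,R_{r-1}$ define an action of the Hecke algebra $H_r=H_r(q)$ on $V^{\otimes r}$. We use the same letter for an element of $H_r$ and for its image, and write $g\otimes g'\in H_{r+r'}$ for the juxtaposition of two elements. Two Hecke symmetries are {\it equivalent} if these representations are isomorphic for all $r$.

If $2_q\cdots r_q\ne0$, then $H_r$ is semisimple and contains the antisymmetrizer $A^{(r)}$ and the symmetrizer $S^{(r)}$. These are the idempotents on which all generators act by $-q^{-1}$ and by $q$ respectively. The standard recurrence is
\begin{equation}
(r+1)_qA^{(r+1)}=\sum_{s=0}^{r}(-1)^sq^{r-s}R_{r-s+1}\cdots R_{r}\,(A^{(r)}\otimes I).
\label{rec}
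\end{equation}
Together with its analog for $S^{(r+1)}$, it gives
\begin{equation}
\begin{aligned}
(r+1)_qA^{(r+1)}&=A^{(r)}(q^r-r_qR_r)A^{(r)},\\
(r+1)_qS^{(r+1)}&=S^{(r)}(q^{-r}+r_qR_r)S^{(r)}.
\end{aligned}
\label{rec2}
\end{equation}

After multiplication by a phase, a unitary solution with exactly two eigenvalues becomes a Hecke symmetry with $q=e^{\ii\phi}$, $0\le\phi<\pi/2$. For $\phi=0$ it is involutive. This case was settled by Lechner, Pennig and Wood \cite{LPW}: the classes of unitary involutive solutions correspond to pairs of Young diagrams with $n$ boxes in total.

For $\phi>0$ put $\eta=n^{-2}\rank A^{(2)}$, and let $\tau$ be the normalized matrix trace. Using \cite{CL} and Wenzl's description of positive Markov traces \cite{W}, Lechner \cite{L} proved the following, which we quote in our normalization. The trace $\tau$ has the Markov property
\begin{equation}
\tau(gR_r)=\tau(g)\tau(R),\qquad g\in H_r,
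\label{markov}
\end{equation}
the class of $R$ is determined by $(q,\eta,n)$, and $(q,\eta)$ is one of the pairs
\begin{equation}
(e^{\ii\pi/4},\tfrac12),\qquad (e^{\ii\pi/6},\tfrac13),\qquad
(e^{\ii\pi/6},\tfrac23),\qquad (e^{\ii\pi/6},\tfrac12).
\label{list}
\end{equation}
The number $\eta n^2$ has to be an integer. For the first three pairs this condition is also sufficient, because of the Gaussian solutions in dimensions $2$ and $3$. For the last pair it says that $n$ is even. The value $n=2$ is excluded in \cite{L}, and the even values $n>2$ are left open there.

The last pair corresponds to the braiding of the vector object in the fusion category $SU(3)_3$, which has long been a test case for the localization of braid representations \cite{RW,GHR}. From now on
$$
q=e^{\ii\pi/6},\qquad \zeta=q^2,\qquad\omega=q^4,
$$
so that $\lambda=\ii$, $2_q=4_q=\sqrt3$, $3_q=2$, $5_q=1$ and $6_q=0$. We call a Hecke symmetry with this $q$ {\it exceptional} if
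\begin{equation}
A^{(4)}=S^{(4)}=0\quad\mbox{on }V^{\otimes4}.
\label{exc}
\end{equation}
Unitarity is not part of the definition. A unitary solution belonging to the last pair in (\ref{list}) is exceptional. Indeed, $\tau(R)=\ii/2$, so by (\ref{rec2}) and (\ref{markov}) both idempotents in (\ref{exc}) have zero trace.

Here is an example with $n=4$. Take $V=\mathbb C^2\otimes\mathbb C^2$ and, with the Pauli matrices $\sigma_a$, put
\begin{equation}
R=\frac12\Bigl(\ii+\sum_{a=1}^3(\sigma_a\otimes\sigma_a)\otimes(\sigma_a\otimes I)\Bigr).
\label{example}
\end{equation}
This is a unitary Hecke symmetry with $\eta=1/2$ (see Appendix). It is the quaternionic representation of Goldschmidt and Jones, studied by Rowell \cite{R}, written with two qubits in each factor. We claim no novelty for the existence of such a solution. Existence in some dimension follows from Galindo's proof of the localization conjecture \cite{G}, solutions of this twisted group algebra kind are studied in \cite{GR}, and to our recollection a four-dimensional one was exhibited earlier in 2026.

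The tensor product of (\ref{example}) with an identity $R$-matrix gives all dimensions divisible by four. The dimensions $n=6,10,14,\dots$ remain, and to our knowledge none of them has been decided. Integrality of multiplicities in $V^{\otimes r}$ cannot decide them, since for every even $n$ the Markov trace prescribes nonnegative integers.

We prove that {\it the dimension of an exceptional Hecke symmetry is divisible by four}. Our starting point is Saponov's version of the Weyl approach \cite{S}. There a solution of the reflection equation is built from an arbitrary Hecke symmetry, the space $V^{\otimes k}$ is split by Young projectors, and the spectra of central elements are read from the Jucys--Murphy elements. The entries of $R$ are never used, which makes the method suitable for a non-existence proof.

The hypotheses of \cite{S} do not hold here: $q$ is a root of unity, and the top antisymmetrizer need not have rank one. We therefore replace the quantum trace by the ordinary trace along a closed chain. Standard tableaux are then replaced by the trajectories of three particles on a hexagon, which are a case of the periodic tableaux of \cite{SV}.

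Section \ref{chain} introduces the transfer matrices and the Jucys--Murphy operators of the closed chain. In Section \ref{dec} we describe their joint eigenspaces and find the ranks of Young projectors on them. Section \ref{dim} contains two parity statements, the main result (Proposition \ref{main}) and the resulting classification. Three finite calculations are placed in the Appendix.

\section{Reflection equation on a closed chain}
\label{chain}

Let $R$ be an exceptional Hecke symmetry and let $k\ge1$. Choose a basis $w_\alpha$ of an auxiliary space $V^{\otimes r}$. An element $h\in H_{r+1}$ defines operators $K(h)_{\alpha\beta}\in\End V$ by
$$
h(w_\alpha\otimes v)=\sum_\beta K(h)_{\alpha\beta}v\otimes w_\beta .
$$
For $h_1,\dots,h_k\in H_{r+1}$ put
\begin{equation}
[h_1,\dots,h_k]=\sum_{\alpha_1,\dots,\alpha_k}
K(h_1)_{\alpha_1\alpha_2}\otimes K(h_2)_{\alpha_2\alpha_3}\otimes\dots\otimes K(h_k)_{\alpha_k\alpha_1}.
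\label{mpo}
\end{equation}
Thus the auxiliary space passes through $V^{\otimes k}$ from left to right and is then traced out. For $h\in H_{r+1}$ and $h'\in H_{r'+1}$ let $h*h'=(h\otimes I^{\otimes r'})(I^{\otimes r}\otimes h')$. The definition gives
\begin{equation}
[h_1*h_1',\dots,h_k*h_k']=[h_1,\dots,h_k]\,[h'_1,\dots,h'_k].
\label{mult}
\end{equation}

The chains $\beta_r^{\pm}=R_1^{\pm1}R_2^{\pm1}\cdots R_r^{\pm1}$ satisfy
\begin{equation}
\beta_r^\pm*\beta_{r'}^\pm=\beta_{r+r'}^\pm,\qquad
\beta_r^\pm(g\otimes I)=(I\otimes g)\beta_r^\pm\quad(g\in H_r).
\label{slide}
\end{equation}
For $0\le i\le k$ and $g\in H_r$ define the {\it transfer matrix} $T_i(g)\in\End(V^{\otimes k})$ as follows. In (\ref{mpo}) take the first $i$ entries equal to $\beta_r^+$ and the others equal to $\beta_r^-$, and multiply one entry on the right by $g\otimes I$. By (\ref{slide}), it does not matter which entry is chosen.

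\begin{lem}\label{basic}
\begin{enumerate}
\item[{\bf i)}] The operator $T_i(g)$ depends linearly on the image of $g$ in $\End(V^{\otimes r})$, and
$$
T_i(gg')=T_i(g'g),\qquad T_i(g\otimes g')=T_i(g)T_i(g')=T_i(g')T_i(g).
$$
\item[{\bf ii)}] The operators $T_0(g)$ and $T_k(g)$ commute with $H_k$ and with the cyclic shift
$$
\varpi(v_1\otimes\dots\otimes v_k)=v_k\otimes v_1\otimes\dots\otimes v_{k-1}.
$$
\item[{\bf iii)}] Let $P$ be the flip of $V^{\otimes2}$, and let $T_k'$ be the transfer matrices of the exceptional Hecke symmetry $R'=PRP$. Then for $a,b\in H_k$
\begin{equation}
\Tr\bigl(T_k(a)\,b\bigr)=\Tr\bigl(T_k'(b)\,a\bigr),
\label{torus}
\end{equation}
where on the right $H_k$ acts through $R'$.
\end{enumerate}
\end{lem}

\begin{pf}
In {\bf i)} the first equality is obtained by moving one factor around the chain with (\ref{slide}). The second follows from (\ref{mult}). The third holds because $g\otimes g'$ and $g'\otimes g$ are conjugate.

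In {\bf ii)} all crossings have the same sign. Hence the auxiliary strands can be pulled across any $R_j$ by the braid relation, and the sum (\ref{mpo}) is cyclically symmetric.

The left side of (\ref{torus}) is $\Tr\bigl(\Pi\, C\,(a\otimes b)\bigr)$, taken in $V^{\otimes k}\otimes V^{\otimes k}$. Here $\Pi$ is the flip of the two blocks and $C$ is the positive permutation braid exchanging them. Conjugate by the reversal of all $2k$ factors. This fixes $\Pi$ and sends $R_j$ to $R'_{2k-j}$. It therefore sends $C$ to the same braid for $R'$, and $a\otimes b$ to $\tilde b\otimes\tilde a$, where the tilde is the automorphism of $H_k$ reversing the numbering of the generators. We obtain $\Tr(T'_k(\tilde b)\tilde a)$. The tilde is conjugation by the half twist, so it can be dropped by {\bf i)} and {\bf ii)}.
\end{pf}

Formula (\ref{torus}) computes the partition function of a square torus once by rows and once by columns.

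Introduce the polynomials
$$
\cE_i(u)=\sum_{r=0}^3(-u)^rT_i(A^{(r)}),\qquad \cH_i(u)=\sum_{r=0}^3u^rT_i(S^{(r)}).
$$
For $1\le r\le5$ the algebra $H_r$ is semisimple, and by the Pieri rule all its characters vanish on $\sum_s(-1)^sA^{(s)}\otimes S^{(r-s)}$. So this element is a sum of commutators. By (\ref{exc}), the symmetrizers and antisymmetrizers of orders $4$ and $5$ act as zero. Lemma \ref{basic} now gives
\begin{equation}
\cE_i(u)\,\cH_i(u)=1-u^6\,T_i(A^{(3)})\,T_i(S^{(3)}).
\label{wronski}
\end{equation}

The Jucys--Murphy operators of the closed chain are
$$
L_i=R_{i-1}\cdots R_1\;\varpi\;R_{k-1}^{-1}\cdots R_i^{-1},\qquad 1\le i\le k .
$$
Clearly $L_{i+1}=R_iL_iR_i$. We have $\varpi R_j=R_{j+1}\varpi$ for $j\le k-2$ and $\varpi^2R_{k-1}=R_1\varpi^2$. It follows that $L_1$ commutes with $R_j$ for $j\ge2$. By induction on $s$, it also follows that $L_1\cdots L_s=\varpi^sB_s$, where $B_s$ is the negative permutation braid carrying the first $s$ strands past the others. The case $s=2$ shows that $L_1L_2$ commutes with $R_1$, which is the {\it reflection equation}
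$$
R_1L_1R_1L_1=L_1R_1L_1R_1 .
$$
Thus the $R_j$ and $L_i$ satisfy the relations of the affine Hecke algebra. In particular, the $L_i$ commute. The case $s=k$ gives the additional relation
\begin{equation}
L_1L_2\cdots L_k=\varpi^k=1.
\label{prod}
\end{equation}

The next statement connects the two families of operators. It is a form of Morton's identity in the skein of the annulus \cite{M}.

\begin{prop}\label{factor}
The operators $L_1,\dots,L_k$ and the coefficients of $\cE_0(u)$ generate a commutative algebra $\mathcal C$. For $1\le i\le k$ there is a polynomial $\cQ_i(u)\in\mathcal C[u]$ such that
\begin{equation}
\cE_{i-1}(u)=\cQ_i(u)(1-q^{-1}uL_i),\qquad \cE_i(u)=\cQ_i(u)(1-quL_i).
\label{fact}
\end{equation}
\end{prop}

\begin{pf}
Commutativity follows from Lemma \ref{basic} {\bf ii)}. Fix $i$, and for $h\in H_{r+1}$ put
$$
\langle h\rangle=[\beta_r^+,\dots,\beta_r^+,h,\beta_r^-,\dots,\beta_r^-],
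$$
with $h$ in the $i$-th place. For the unit of $H_2$, contraction of the auxiliary index gives $\langle I\otimes I\rangle=L_i$. Hence, by (\ref{mult}) and (\ref{slide}),
\begin{equation}
\langle h\otimes I\rangle=\langle h\rangle L_i,\qquad
\langle(I\otimes g)h\rangle=\langle h(g\otimes I)\rangle .
\label{rules}
\end{equation}
Multiply (\ref{rec}) on the left by $I\otimes A^{(r)}$. In the terms with $s<r$ each generator is absorbed as $-q^{-1}$, and we obtain the case of the upper signs in
$$
(-1)^r\beta_r^\pm(A^{(r)}\otimes I)=(r+1)_qA^{(r+1)}-q^{\pm1}r_q\,(I\otimes A^{(r)})(A^{(r)}\otimes I).
$$
The case of the lower signs is the same formula for $R^{-1}$, which has parameter $q^{-1}$ and the same antisymmetrizers.

Apply $\langle\,\cdot\,\rangle$ for $r=1,2,3$. The left side becomes $(-1)^rT_i(A^{(r)})$ or $(-1)^rT_{i-1}(A^{(r)})$, according to the sign. By (\ref{rules}), the right side becomes
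$$
(r+1)_q\langle A^{(r+1)}\rangle-q^{\pm1}r_q\langle A^{(r)}\rangle L_i .
$$
Since $A^{(4)}=0$, this proves (\ref{fact}) with
$$
\cQ_i(u)=\sum_{r=0}^2(r+1)_q\langle A^{(r+1)}\rangle u^r .
$$
Finally, induction on $i$ in (\ref{fact}) shows that $\cQ_i$ and $\cE_i$ have coefficients in $\mathcal C$.
\end{pf}

\section{Decomposition of $V^{\otimes k}$}
\label{dec}

\subsection{States and paths}

We write $A=A^{(3)}$ and $S=S^{(3)}$, and fix a primitive idempotent $Y\in H_3$ of shape $(2,1)$. Modulo commutators,
\begin{equation}
1\equiv A+S+2Y\quad\mbox{in }H_3 .
\label{three}
\end{equation}

A {\it state} is a set $x=\{c\zeta^{z_1},c\zeta^{z_2},c\zeta^{z_3}\}$, where $c\in\mathbb C^\times$ and $z_1,z_2,z_3$ are distinct residues modulo $6$. We view it as three particles at the vertices of a regular hexagon and, once $c$ is fixed, denote it by $z_1z_2z_3$.

Suppose that complex polynomials
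$$
e(u)=1-e_1u+e_2u^2-e_3u^3\ne1,\qquad h(u)=1+h_1u+h_2u^2+h_3u^3
$$
satisfy $e(u)h(u)=1-e_3h_3u^6$. Then $e_3h_3=c^6$ for some $c\neq0$, and
$$
e(u)=\prod_{\xi\in x}(1-\xi u)
$$
for a unique state $x$. The ratio
$$
J(x)=h_3/e_3=c^6/e_3^2=\omega^{-(z_1+z_2+z_3)}
$$
is a cube root of unity. We call $x$ {\it neutral} if $J(x)=1$ and {\it charged} otherwise. Up to rotation, the neutral states are the {\it arc} $012$ and the {\it triangle} $024$, and the charged ones are $013$ and $023$. For a neutral state the combination corresponding to $Y$ is
\begin{equation}
\tfrac12(e_1^3-e_3-h_3)=
\begin{cases}3e_3&\mbox{for an arc,}\\ -e_3&\mbox{for a triangle.}\end{cases}
\label{hook}
\end{equation}

\begin{lem}\label{ranks}
The dimension $n=2m$ is even, and in $V^{\otimes3}$ one has
$$
\rank A=\rank S=m^3,\qquad \rank Y=3m^3 .
$$
\end{lem}

\begin{pf}
The derivation of (\ref{wronski}) applies to the ordinary trace in place of $T_i$. Hence the numbers $e_r=\rank A^{(r)}$ and $h_r=\rank S^{(r)}$ come from a state. It is neutral because $h_3/e_3>0$, and it is not a triangle because $e_1=n\ne0$. So it has the form $\{m\zeta^{-1},m,m\zeta\}$, where $2m=n$ and $m^3=e_3=h_3$ is an integer. Thus $m$ is an integer. The rank of $Y$ is given by (\ref{three}).
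\end{pf}

A {\it move} replaces an element $\xi$ of a state by $\zeta\xi$, provided that this vertex is vacant. Its {\it content} is $y=q\xi$. A {\it path} of length $k$ is a sequence of states $x^0,\dots,x^k$ connected by moves.

Consider a character of $\mathcal C$ occurring in $V^{\otimes k}$, and let $y_i\ne0$ be its value on $L_i$. By (\ref{fact}), its value on $\cE_i(u)$ is different from $1$. By (\ref{wronski}), the coefficients of $\cH_i(u)$ also lie in $\mathcal C$, and the character defines a state $x^i$. Formula (\ref{fact}) then says that $x^0,\dots,x^k$ is a path with contents $y_1,\dots,y_k$. Therefore
$$
V^{\otimes k}=\bigoplus_\gamma V_\gamma ,
$$
where $\gamma$ runs over the paths of length $k$ and $V_\gamma$ is the corresponding generalized eigenspace, possibly zero. Let $V(x,x')$ be the sum of the $V_\gamma$ over the paths from $x$ to $x'$. It is a joint generalized eigenspace of the coefficients of $\cE_0$ and $\cE_k$, so it is an $H_k$-submodule.

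\begin{prop}\label{paths}
\begin{enumerate}
\item[{\bf i)}] For fixed $k$, the dimension of $V_\gamma$ depends only on the end states $x,x'$ of $\gamma$. We denote it by $\mu(x,x')$.
\item[{\bf ii)}] If $V(x,x')\ne0$, where $x=\{c\zeta^{z_a}\}$ and $x'=\{c\zeta^{z'_a}\}$, then
\begin{equation}
c^k=q^{\,\sum_a z_a^2-\sum_a {z'_a}^2}.
\label{phase}
\end{equation}
\end{enumerate}
\end{prop}

\begin{pf}
We use the standard intertwiners of the affine Hecke algebra (see, e.g., \cite{Ram}),
\begin{equation}
\varphi_i=R_iL_i-L_iR_i=(L_{i+1}-L_i)R_i-\lambda L_{i+1}.
\label{intert}
\end{equation}
They satisfy $\varphi_iL_i=L_{i+1}\varphi_i$ and $\varphi_iL_{i+1}=L_i\varphi_i$, they commute with the other $L_j$ and with $\cE_0(u)$, and
$$
\varphi_i^2=-(L_i-\zeta L_{i+1})(L_i-\zeta^{-1}L_{i+1}).
$$
So $\dim V_\gamma$ does not change when two consecutive moves along disjoint edges of the hexagon are interchanged.

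It remains to connect two paths with the same length and ends by such interchanges. Lift the initial positions to integers $z_1<z_2<z_3<z_1+6$. Moves preserve these inequalities. Different lifts of one state satisfying them have different sums of coordinates. Hence the final lift, and with it the number of moves made by each particle, is the same for the two paths.

Let the first path begin with a move $z\to z+1$. The same particle makes this move at some time in the second path. Until then $z$ stays occupied and $z+1$ stays vacant, so all earlier moves use edges disjoint from this one. The move can thus be brought to the beginning, and {\bf i)} follows by induction on the length.

The move $z\to z+1$ has content $cq^{2z+1}=cq^{(z+1)^2-z^2}$, and $z^2\bmod 12$ depends only on $z\bmod6$. So {\bf ii)} follows from (\ref{prod}).
\end{pf}

\subsection{The ranks of Young projectors}

We shall use matrices whose rows and columns are indexed by the twenty states of one hexagon. Let $\rho$ be the rotation matrix, $\rho_{x,x'}=\delta_{x',\zeta x}$, and let $N(1)_{x,x'}$ be the number of paths of length three from $x$ to $x'$. Put
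$$
N(A)=\rho,\qquad N(S)=\rho^{-1},\qquad N(Y)=\tfrac12\bigl(N(1)-\rho-\rho^{-1}\bigr).
$$
All these matrices commute with $\rho$. Up to rotation, the possible moves are
$$
012\to013,\qquad 013\to023,\,014,\qquad 023\to123,\,024,\qquad 024\to124,\,034,\,025 .
$$
Iterating three times, we find the rows of $N(Y)$, written as formal sums of states:
\begin{equation}
\begin{aligned}
012&\mapsto 024,\\
024&\mapsto 2\cdot135+012+234+450,\\
x&\mapsto \zeta x+\zeta^3x+\zeta^5x\qquad\mbox{for charged }x .
\end{aligned}
\label{NY}
\end{equation}

\begin{prop}\label{young}
Let $k=3j$ and $g_1,\dots,g_j\in\{A,S,Y\}$. The rank of the idempotent $g_1\otimes\dots\otimes g_j$ on $V(x,x')$ equals
$$
\mu(x,x')\,\bigl(N(g_1)\cdots N(g_j)\bigr)_{x,x'} .
$$
\end{prop}

\begin{pf}
Before an edge can be used again, its source has to be refilled and its target vacated. Hence any three consecutive contents of a path are distinct. In particular $L_{i+1}-L_i$ is invertible, and (\ref{intert}) gives
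$$
U_i:=\sqrt3\,(q-R_i)=D_i-\sqrt3\,(L_{i+1}-L_i)^{-1}\varphi_i,
$$
where $D_i=\sqrt3\,\bigl(q-\lambda L_{i+1}(L_{i+1}-L_i)^{-1}\bigr)\in\mathcal C$. If $y_{i+1}/y_i=\zeta^{s_i}$, then the only eigenvalue of $D_i$ on $V_\gamma$ is $v(s_i)$, where $v(s)=\sqrt3\,(s-1)_q/s_q$. Explicitly,
\begin{equation}
v(1)=0,\quad v(2)=1,\quad v(3)=\tfrac32,\quad v(4)=2,\quad v(5)=3 .
\label{v}
\end{equation}

Expand a product of distinct operators $U_i$ with $3\nmid i$. A term containing an intertwiner permutes the contents nontrivially within the blocks of three. It therefore moves every $V_\gamma$ into a different generalized eigenspace and does not contribute to the trace. So the trace of the product on $V(x,x')$ is
$$
\mu(x,x')\sum_{\gamma}\prod_i v(s_i).
$$
Cutting the paths into pieces of length three turns this sum into a product of matrices, one for each block.

In $H_3$ we have $18A=U_1U_2U_1-3U_1$ and $U_1^2=3U_1$. Thus $6A\equiv U_1(U_2-1)$ modulo commutators, and a block carrying $A$ contributes the matrix with entries
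\begin{equation}
\frac16\sum_\gamma v(s_1)\bigl(v(s_2)-1\bigr),
\label{sumA}
\end{equation}
the sum being over the paths of length three with given ends. It is checked in the Appendix that (\ref{sumA}) equals $1$ if each of the three particles moves once, and $0$ otherwise. Such a path starts from every state $x$, and it ends at $\zeta x$. So the matrix is $\rho$.

For $S$ one replaces $U_i$ by $3-U_i$, that is, $v(s)$ by $3-v(s)=v(6-s)$. This amounts to reflecting the hexagon and exchanging particles with vacancies. The sum is then $1$ if each vacancy moves one step back, and $0$ otherwise, so the matrix is $\rho^{-1}$. The unit of $H_3$ contributes $N(1)$, and the case of $Y$ follows from (\ref{three}).
\end{pf}

\section{The dimension of an exceptional symmetry}
\label{dim}

Consider the sum of three orthogonal idempotents
$$
E=A\otimes A\otimes A+A\otimes A\otimes S+A\otimes S\otimes S\in H_9 .
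$$
For $l\ge1$ and $k=9l$ define idempotents in $H_k$ by
$$
a=E^{\otimes l},\qquad b=E^{\otimes(l-1)}\otimes A\otimes A\otimes Y .
$$
By Lemma \ref{ranks}, both have rank $(3m^9)^l$. For $s=0,1,2$ let $d_s(l)$ be the rank of $a$ on the sum of the spaces $V(x,x')$ with $J(x')=\omega^s$. Note that $J(x)=J(x')$, because $k$ is divisible by three. We have
\begin{equation}
d_0(l)+d_1(l)+d_2(l)=(3m^9)^l .
\label{total}
\end{equation}
We shall show that, for a suitable $l$, both $d_0(l)$ and $d_1(l)+d_2(l)$ are even.

\subsection{The neutral states}

\begin{prop}\label{neutral}
If $l$ is even, then $d_0(l)$ is even.
\end{prop}

\begin{pf}
Put $\Sigma=1+\rho^2+\rho^4$. In Proposition \ref{young} the idempotent $E$ contributes the matrix $\rho^3+\rho+\rho^{-1}=\rho\Sigma$. Therefore the ranks of $a$ and $b$ on $V(x,x')$ are $3^{l-1}\mu(x,x')$ times the entries of $\Sigma$ and of $\frac13\rho\Sigma N(Y)$ respectively.

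By (\ref{NY}), these two matrices have the same rows at all charged states. The total ranks of $a$ and $b$ are equal, so the rank of $b$ on the neutral part is also $d_0(l)$. Up to rotation, the neutral rows are
\begin{equation}
\begin{array}{c|c|c}
x&\Sigma&\frac13\rho\Sigma N(Y)\\[2pt] \hline
012&012+234+450&135\\
024&3\cdot024&2\cdot024+123+345+501
\end{array}
\label{rows}
\end{equation}
Call a pair $(x,x')$ {\it mixed} if one of the two states is an arc and the other is a triangle. Let $f$ be the rank of $b$ on the sum of the mixed spaces $V(x,x')$. The only other entry in the last column of (\ref{rows}) has coefficient $2$, so
\begin{equation}
d_0(l)\equiv f\pmod2 .
\label{df}
\end{equation}

We now find the eigenvalues of $T_k(a)$ and $T_k(b)$ on $V(x,x')$. Let $e_3$ be the product of the elements of $x'$. By Lemma \ref{basic}, the eigenvalue of $T_k(E)$ is $e_3^3(1+J(x')+J(x')^2)$. Since $l$ is even, $e_3^{3l}=c^k$. Using (\ref{hook}) and $l\ge 2$, we obtain
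\begin{equation}
\begin{array}{c|ccc}
x'&\mbox{arc}&\mbox{triangle}&\mbox{charged}\\ \hline
T_k(a)&3^lc^k&3^lc^k&0\\
T_k(b)&3^lc^k&-3^{l-1}c^k&0
\end{array}
\label{eig}
\end{equation}

Modulo $12$, the sum of squares in (\ref{phase}) is $5$ for $012,234,450$, it is $2$ for $123,345,501$, it is $8$ for $024$, and it is $11$ for $135$. Hence $c^k=-1$ for the mixed pairs in (\ref{rows}), and $c^k=1$ for the other pairs there. It follows that
$$
\Tr\bigl(T_k(a)\,a\bigr)=3^ld_0(l),\qquad \Tr\bigl(T_k(a)\,b\bigr)=3^l\bigl(d_0(l)-2f\bigr).
$$
Subtract these equalities and apply (\ref{torus}):
$$
2\cdot3^lf=\Tr\bigl((T'_k(a)-T'_k(b))\,a\bigr).
$$
Table (\ref{eig}) holds for $R'$ as well, and $c^k$ is always a root of unity by (\ref{phase}). So every nonzero eigenvalue of $T'_k(a)-T'_k(b)$ is $4\cdot3^{l-1}$ times a root of unity. This operator commutes with the idempotent $a$, and the last trace is a sum of its eigenvalues. Thus $3f/2$ is an algebraic integer, $f$ is even, and (\ref{df}) finishes the proof.
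\end{pf}

\subsection{The charged states}

\begin{prop}\label{charged}
There is an even $l\ge2$ such that $d_1(l)\equiv d_2(l)\pmod2$.
\end{prop}

\begin{pf}
Put $W=AV^{\otimes3}$ and $M=EV^{\otimes9}$, so that the image of $a$ is $M^{\otimes l}$. Call a sequence of operators $O_l\in\End(M^{\otimes l})$, $l\ge1$, a {\it matrix product family} if
$$
O_l=\sum_{\alpha_1,\dots,\alpha_l}K_{\alpha_1\alpha_2}\otimes K_{\alpha_2\alpha_3}\otimes\dots\otimes K_{\alpha_l\alpha_1}
$$
for one finite matrix $K$ with entries in $\End M$. As in (\ref{mult}), a product of two such families is again one. Moreover, $\Tr O_l=\Tr\Theta^l$ for the numerical matrix $\Theta_{\alpha\beta}=\Tr K_{\alpha\beta}$.

The restrictions of $T_{9l}(A)$ to $M^{\otimes l}$ form a matrix product family, whose matrix $K$ is given by the braiding $W\otimes M\to M\otimes W$. The restrictions of $T_{9l}(S)$ form one for the same reason. We claim that this is also true for $T_{9l}(A)^{-1}$.

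Every summand of $E$ begins with $A$. So $M^{\otimes l}=W\otimes X$, where $X$ is the image of an idempotent of $H_{9l-3}$. Let $G:W\otimes X\to X\otimes W$ be the braiding and $\Pi:X\otimes W\to W\otimes X$ the flip. The braiding of $W$ with itself is a nonzero scalar $\kappa$ (see Appendix). Hence the braiding of the auxiliary space $W$ with $M^{\otimes l}$ is
$$
\kappa\,(I_W\otimes G):\ W\otimes(W\otimes X)\longrightarrow(W\otimes X)\otimes W .
$$
Contraction of the auxiliary indices gives $T_{9l}(A)=\kappa\,\Pi G$ on $M^{\otimes l}$. The same contraction of the inverse braiding $\kappa^{-1}(I_W\otimes G^{-1})$ gives $\kappa^{-1}G^{-1}\Pi^{-1}=T_{9l}(A)^{-1}$. The inverse braiding is a composition of $l$ copies of one map $M\otimes W\to W\otimes M$, and the claim follows.

The eigenvalue of $T_k(S)T_k(A)^{-1}$ on $V(x,x')$ is $J(x')$. So there are finitely many complex numbers $\theta_t$, independent of $l$, with
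\begin{equation}
d_0(l)+\omega\,d_1(l)+\omega^2d_2(l)=\sum_t\theta_t^{\,l}\qquad\mbox{for all }l\ge1 .
\label{powers}
\end{equation}
By Newton's identities the $\theta_t$ are algebraic. The Taylor coefficients of $\sum_t\theta_tu/(1-\theta_tu)$ are algebraic integers. Hence this function has no poles in the open unit disc for any non-archimedean absolute value, and the $\theta_t$ are algebraic integers.

Take a prime $\mathfrak P$ above $2$ in a number field containing $\omega$ and all $\theta_t$. Let $l$ be twice the order of the multiplicative group of its residue field. Then each $\theta_t^{\,l}$ is congruent to $0$ or $1$, and the right side of (\ref{powers}) reduces to an element of $\mathbb F_2$. The left side equals
$$
\bigl(d_0(l)-d_2(l)\bigr)+\bigl(d_1(l)-d_2(l)\bigr)\omega .
$$
Since $\omega^2+\omega+1=0$, the reduction of $\omega$ does not lie in $\mathbb F_2$. Hence $d_1(l)-d_2(l)$ is even.
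\end{pf}

\subsection{The classification}

\begin{prop}\label{main}
An exceptional Hecke symmetry of dimension $n$ exists if and only if $n$ is divisible by four. In each such dimension there is a unitary one with $\eta=1/2$.
\end{prop}

\begin{pf}
By Lemma \ref{ranks}, $n=2m$. Choose $l$ as in Proposition \ref{charged}. By Proposition \ref{neutral}, the left side of (\ref{total}) is then even. Hence $m$ is even.

Conversely, let $R$ be the solution (\ref{example}). On $(\mathbb C^4\otimes\mathbb C^t)^{\otimes2}$, let $R$ act in the two factors $\mathbb C^4$ and the identity in the two factors $\mathbb C^t$. This is a unitary Hecke symmetry of dimension $4t$ with $\eta=1/2$, and so it is exceptional.
\end{pf}

Together with the results of \cite{L} quoted in Section 1, this gives the complete list.

\begin{cor}
Up to a phase and up to equivalence, the unitary solutions of the Yang--Baxter equation with exactly two eigenvalues are the involutive ones classified in \cite{LPW}, together with exactly one solution with eigenvalues $q,-q^{-1}$ for each triple $(q,\eta,n)$ in the table
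$$
\begin{array}{c|cccc}
q&e^{\ii\pi/4}&e^{\ii\pi/6}&e^{\ii\pi/6}&e^{\ii\pi/6}\\
\eta&1/2&1/3&2/3&1/2\\ \hline
n&2t&3t&3t&4t
\end{array}
\qquad t=1,2,3,\dots
$$
\end{cor}

To summarize, for three of the four characters in (\ref{list}) integrality of multiplicities is the only restriction on the dimension. For the fourth there is a further restriction, which persists in arbitrarily large dimensions and applies to non-unitary solutions too.

Two problems remain outside this paper. The first is to find all dimensions in which the braid representations of other weakly integral objects can be localized, the existence of some such dimension being known from \cite{G}. The equality (\ref{torus}) does not use the Hecke condition and may be of use there. The second is the analogous classification of self-adjoint Hecke symmetries with real $q$.

\section*{Appendix}

{\bf i)} We verify the example (\ref{example}). On $V^{\otimes3}$ write $2R_1=\ii+F$ and $2R_2=\ii+F'$, where $F=\sum f_a$ and $F'=\sum f'_a$ are the sums of the three Pauli terms. We have
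$$
f_a^2=1,\qquad f_bf_c=-\ii\sum_a\epsilon_{bca}f_a\quad(b\ne c),
$$
and the same relations hold for the $f'_a$. So $F^2=3$. As $F$ is self-adjoint and traceless, $R$ is unitary, and its eigenvalues $(\ii\pm\sqrt3)/2=q,-q^{-1}$ have equal multiplicities.

The operators $f_a$ and $f'_b$ overlap in one qubit. They commute for $a=b$ and anticommute otherwise. Hence $Ff'_b=f'_b(2f_b-F)$, and similarly with the roles exchanged. This gives
$$
FF'F+F'=-2\ii\sum_{a,b,c}\epsilon_{bca}f'_bf_a
=-2\ii\sum_{a,b,c}\epsilon_{acb}f_af'_b=F'FF'+F .
$$
Given $F^2={F'}^2=3$, this equality is the braid relation.
\medskip

{\bf ii)} We evaluate (\ref{sumA}). Record a path by the word of its edges, the letter $z$ standing for the move $z\to z+1$. Then $s_1$ and $s_2$ are the successive differences of the letters modulo $6$. By the proof of Proposition \ref{paths}, the paths with given ends form one class under interchanges of disjoint edges. Up to rotation there are nine classes of words with three distinct letters. The values (\ref{v}) give
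$$
\begin{array}{l|l}
\mbox{class}&\sum v(s_1)(v(s_2)-1)\\ \hline
012&0\\
102,\ 120&0+0=0\\
021,\ 201&2-2=0\\
013,\ 031,\ 301&0+3/2-3/2=0\\
014,\ 041,\ 401&0+1-1=0\\ \hline
210&6\\
103,\ 130,\ 310&3/2+1/2+4=6\\
104,\ 140,\ 410&3+0+3=6\\
\mbox{all orders of }0,2,4&3\cdot0+3\cdot2=6
\end{array}
$$
A particle moves twice exactly when some letter $z$ precedes $z+1$. This happens in the first five classes and in none of the last four.
\medskip

{\bf iii)} We show that the braiding of $W=AV^{\otimes3}$ with itself is a scalar. Put $\varepsilon=A\otimes A$, and let $R_w$ be the standard basis of $H_6$. The double cosets of $\mathcal S_3\times\mathcal S_3$ in the symmetric group $\mathcal S_6$ are indexed by the number $s=0,1,2,3$ of letters sent from the first block to the second. Let $w_s$ be the shortest element of the $s$-th double coset and put $C_s=\varepsilon R_{w_s}\varepsilon$. For $w$ in that double coset,
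$$
\varepsilon R_w\varepsilon=(-q^{-1})^{\ell(w)-\ell(w_s)}C_s .
$$

For $1\le s\le3$ consider the sum $\sum_w(-q^{-1})^{\ell(w)}R_w$ over the permutations of the last $3+s$ letters. It has an antisymmetrizer of order four as a factor, and so it acts as zero. Multiplying it by $\varepsilon$ on both sides, we obtain a linear relation among the operators $C_0,\dots,C_s$.

Up to a sign and a power of $q$, the coefficient of $C_s$ is $\sum q^{-2\ell(w)}$, taken over the double coset of $\mathcal S_s\times\mathcal S_3$ in $\mathcal S_{3+s}$ which contains $w_s$. Up to a power of $q$ this sum equals
$$
\frac{(s_q!\;3_q!)^2}{(s_q!)^2\,(3-s)_q!}\ne0,\qquad\mbox{where } r_q!=1_q2_q\cdots r_q .
$$
By induction, every $C_s$ is a multiple of $C_0=\varepsilon$. The operator $C_3$ is the braiding on $W\otimes W$, and the scalar is nonzero because the braiding is invertible.

\end{document}
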